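\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Colors in general position\\ and the generalized Lov\'asz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~\v Zivaljevi\'c \cite{Ziv1} extended the Babson--Kozlov lower
bound on the chromatic number, for even values of the coindex, from
odd cycles to simplicial complexes of any dimension. We give a short
proof of his theorem in full generality. Once the colors are placed
in general position in a Euclidean space, all that is needed is one
straight-line homotopy and the fact that an odd map has odd degree.
\end{abstract}

\section{Introduction}

Color the vertices of a $d$-dimensional simplicial complex properly
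with the numbers $1,\ldots,d+1$. In passing from a $d$-simplex to an
adjacent one, the vertex that enters must have the color of the
vertex that leaves. The sign of the difference between the colors of
two vertices is therefore preserved along any walk of this kind, and
no closed walk can interchange the two vertices. This link between
colorings and ``projectivities'' goes back to M.~Joswig \cite{Jos}.

We show that the main theorem of \v Zivaljevi\'c's paper \cite{Ziv1}
can be proved in almost the same words. Suppose that there are $m$
additional colors, and that the single coloring is replaced by a
family of mixed colorings parameterized by the sphere $S^m$. We take
the colors to be points in general position in $\mathbb{R}^{m+1}$.
Each vertex $v$ then has an average color
$f_v:S^m\to\mathbb{R}^{m+1}$, and the role of the sign is taken over
by the degree of $f_u-f_v$.

The whole argument consists of Proposition~\ref{prop:transport} and
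the few lines that deduce Theorem~\ref{thm:main} from it. It uses
nothing about $Hom$-complexes except their definition.

\section{The Lov\'asz conjecture}

Lov\'asz's solution of the Kneser problem \cite{Lov} rests on a bound
which, in present notation, says that $\chi(G)\geq k+3$ whenever
$Hom(K_2,G)$ is $k$-connected. He conjectured the analogous
implication for odd cycles,
\begin{equation}\label{eq:LBK}
Hom(C_{2r+1},G)\mbox{ is $k$-connected}\ \Rightarrow\ \chi(G)\geq k+4,
\end{equation}
and Babson and Kozlov \cite{BK2} proved it with spectral sequences.
For odd $k$, \v Zivaljevi\'c \cite{Ziv1} \cite{Ziv2} found a much
shorter proof, which applies to a class of $d$-dimensional complexes
$\Gamma$ (Definition~\ref{def:phi}) and yields
\begin{equation}\label{eq:Z}
Hom(\Gamma,K)\mbox{ is $k$-connected}\ \Rightarrow\ \chi(K)\geq k+d+3.
\end{equation}
His main theorem, our Theorem~\ref{thm:main}, is the stronger form of
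(\ref{eq:Z}) in which connectivity is replaced by the
$\mathbb{Z}_2$-coindex.

The only earlier proof of that theorem that we know is the one in
\cite{Ziv1} \cite{Ziv2}. It has four ingredients:
\begin{enumerate}
\item[(i)] the functoriality of $Hom$-complexes in both variables;
\item[(ii)] a theory of folds for simplicial complexes, based on the
Order Homotopy Theorem, which shows that projectivities preserve the
homotopy classes of restriction maps;
\item[(iii)] the existence of an equivariant map
$Hom(K_{d+1},K_{m+d+1})\to S^m$, inferred there from the description
of this complex as a wedge of spheres \cite{BK1};
\item[(iv)] a comparison of degrees.
\end{enumerate}
We keep (iv), and we keep the idea of transporting an invariant along
projectivities. Both are \v Zivaljevi\'c's. Our contribution is to
replace (i), (ii) and (iii) by a single count of colors. The device
that permits this, subtracting points of disjoint simplices in
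general position, is familiar from van Kampen's approach to
embeddability; see \cite[Chapter~5]{Mat}.

Short proofs of (\ref{eq:LBK}) for all $k$ were later given by
Schultz \cite{Sch1} \cite{Sch2} and Kozlov \cite{Koz}. They also
yield cohomological refinements for odd cycles, which we do not
pursue. The closest to the present paper is \cite[Section~3]{Sch2}.
It avoids folds by means of a composition pairing of $Hom$-complexes,
and reaches a sphere through the homeomorphism
$Hom(K_2,K_n)\cong S^{n-2}$. These proofs concern $d=1$. The
extension to other test graphs in \cite[Section~4]{Sch2} assumes
conditions on fixed points and connectivity which are not part of
Theorem~\ref{thm:main}.

\section{Parallel transport of degrees}

Throughout, $m\geq 0$ and $d\geq 1$ are integers, simplicial
complexes are finite, and a simplex is identified with its set of
vertices.

\subsection{Generalities about degrees}

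The degree of a continuous map
$g:S^m\to\mathbb{R}^{m+1}\setminus\{0\}$ is the degree of $g/\|g\|$.
It is defined by reduced homology, so that $m=0$ is included, and it
is invariant under homotopies that avoid $0$. We use two textbook
facts \cite[Section~2.2 and Proposition~2B.6]{Hat}.
\begin{enumerate}
\item[(D1)] $\deg(-g)=(-1)^{m+1}\deg(g)$.
\item[(D2)] (Borsuk) If $g$ is odd, that is $g(-x)=-g(x)$ for all
$x$, then $\deg(g)$ is odd.
\end{enumerate}

For a space $X$ with an involution, $Coind_{\mathbb{Z}_2}(X)\geq m$
says that there is a continuous map $S^m\to X$ which is equivariant
for the antipodal action on $S^m$. A $k$-connected $X$ has
$Coind_{\mathbb{Z}_2}(X)\geq k+1$. Indeed, for $j\leq k$ an
equivariant map defined on $S^j$ extends over the upper hemisphere of
$S^{j+1}$, and then by symmetry over the lower one.

\subsection{Projectivities, colorings and $Hom$-complexes}

Let $\Gamma$ be a pure $d$-dimensional complex, and let $\rho,\rho'$
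be $d$-simplices of $\Gamma$ with at least $d$ common vertices. The
{\em perspectivity} $\rho\to\rho'$ is the bijection that fixes the
common vertices; thus it moves at most one vertex. Compositions of
perspectivities are called {\em projectivities}. Those from $\sigma$
to itself form a group $\Pi(\Gamma,\sigma)$ \cite{Jos}.

An {\em $n$-coloring} of a complex $K$ is a map
$c:V(K)\to\{1,\ldots,n\}$ that gives different values to the two ends
of each edge. The least $n$ for which one exists is $\chi(K)$.

We describe the complex $Hom(\Gamma,K)$ of \cite{Ziv1} through its
points. Write $\Delta^{V(K)}$ for the simplex of probability vectors
on $V(K)$.

\begin{defn}
$Hom(\Gamma,K)$ is the space of all
$h=(h_v)\in\prod_{v\in V(\Gamma)}\Delta^{V(K)}$ such that, for each
simplex $\rho$ of $\Gamma$, the sets $\supp h_v$, $v\in\rho$, are
pairwise disjoint and any choice of one vertex from each of them is a
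simplex of $K$. A simplicial involution $\omega$ of $\Gamma$ acts on
this space by $(\omega h)_v=h_{\omega(v)}$.
\end{defn}

In particular, for each coloring $c$ of $K$ and each
$h\in Hom(\Gamma,K)$,
\begin{equation}\label{eq:edge}
\{u,v\}\mbox{ is an edge of }\Gamma\ \Rightarrow\
c(\supp h_u)\cap c(\supp h_v)=\emptyset .
\end{equation}

\subsection{Colors in general position}

Represent the color $i$ by the point
$p_i=(i,i^2,\ldots,i^{m+1})\in\mathbb{R}^{m+1}$. By the Vandermonde
determinant, any $m+2$ or fewer of these points are affinely
independent.

\begin{prop}\label{prop:transport}
Let $\Gamma$ be a pure $d$-dimensional complex, $c$ an
$(m+d+1)$-coloring of a complex $K$, and
$\mu:S^m\to Hom(\Gamma,K)$ a continuous map. For $v\in V(\Gamma)$
define $f_v:S^m\to\mathbb{R}^{m+1}$ by
\[
f_v(x)=\sum_{y\in V(K)}\mu(x)_v(y)\,p_{c(y)} .
\]
Then $f_u-f_v$ has no zeros if $\{u,v\}$ is an edge of $\Gamma$, and
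the integers $D(u,v):=\deg(f_u-f_v)$ satisfy
\[
D(u,v)=D(\pi(u),\pi(v))
\]
for each projectivity $\pi:\rho\to\rho'$ and all distinct
$u,v\in\rho$.
\end{prop}

\noindent
{\bf Proof:} Let $w\mapsto w'$ be a perspectivity $\rho\to\rho'$,
possibly the identity, and let $u,v\in\rho$ be distinct. Both
assertions follow if we show that the homotopy
\begin{equation}\label{eq:homotopy}
\bigl((1-t)f_u+tf_{u'}\bigr)-\bigl((1-t)f_v+tf_{v'}\bigr),
\qquad 0\leq t\leq 1,
\end{equation}
never vanishes. Fix $x\in S^m$, put $h=\mu(x)$, and for $w\in\rho$
let
\[
A_w=c(\supp h_w)\cup c(\supp h_{w'}).
\]
At most one vertex moves, so for distinct $w,z\in\rho$ each of $w,w'$
is joined to each of $z,z'$ by an edge of $\rho$ or of $\rho'$. By
(\ref{eq:edge}), the $d+1$ non-empty sets $A_w$ are pairwise
disjoint. Hence
\[
|A_u|+|A_v|\leq (m+d+1)-(d-1)=m+2 .
\]
The points $p_i$, $i\in A_u\cup A_v$, are therefore the vertices of a
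simplex. At $x$, the two brackets in (\ref{eq:homotopy}) lie in the
faces spanned by $A_u$ and by $A_v$ respectively, and these faces are
disjoint. \hfill$\square$

\section{Lov\'asz--Babson--Kozlov result for all $k$}

This section is not needed for the main theorem. It shows that
Proposition~\ref{prop:transport} also gives (\ref{eq:LBK}) with no
parity restriction, when combined with Schultz's idea \cite{Sch2} of
deforming an odd map into an even one. An even map, one with
$g(-x)=g(x)$, has even degree. The reason is that it factors through
the projection $S^m\to\mathbb{R}P^m$, which is zero on
$\widetilde H_m(\,\cdot\,;\mathbb{Z}_2)$.

\begin{thm}{\rm (\cite{BK2})}
The implication {\rm (\ref{eq:LBK})} holds for every graph $G$ and
all $r\geq 1$, $k\geq -1$.
\end{thm}

\noindent
{\bf Proof:} Label the vertices of $C_{2r+1}$ cyclically by the
residues modulo $2r+1$, and let $\omega(i)=-i$. Put $m=k+1$ and
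choose an equivariant map $\mu:S^m\to Hom(C_{2r+1},G)$. If
$\chi(G)\leq m+2$, then Proposition~\ref{prop:transport} applies with
$d=1$, and $f_i(-x)=f_{-i}(x)$. Since
\[
D(i,i+1)=D(i+2,i+1)=\pm D(i+1,i+2),
\]
all the numbers $D(i,i+1)$ have the same parity. The map
$f_r-f_{r+1}$ is odd, so $D(r,r+1)$ is odd. But the first half of the
homotopy (\ref{eq:homotopy}) deforms $f_0-f_1$ into the even map
$f_0-\frac12(f_1+f_{-1})$, so $D(0,1)$ is even. This is a
contradiction. \hfill$\square$

\section{Main results}

The definition and the two results below are those of \cite{Ziv1}.
There $K$ is taken to be pure and $d$-dimensional, an assumption we
do not need.

\begin{defn}\label{def:phi}
A {\em $\Phi_d$-complex} is a pure $d$-dimensional complex $\Gamma$
together with a simplicial involution $\omega$ and a $d$-simplex
$\sigma=\omega(\sigma)$, such that $\omega|_\sigma$ belongs to
$\Pi(\Gamma,\sigma)$ and is not the identity.
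\end{defn}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a $\Phi_d$-complex, $K$ a simplicial complex, and
$m\geq 0$ an even integer. Then
\[
Coind_{\mathbb{Z}_2}(Hom(\Gamma,K))\geq m\ \Rightarrow\
\chi(K)\geq m+d+2 .
\]
\end{thm}

\noindent
{\bf Proof:} Let $\mu:S^m\to Hom(\Gamma,K)$ be equivariant, and
suppose that $K$ has an $(m+d+1)$-coloring. The maps of
Proposition~\ref{prop:transport} then satisfy
$f_v(-x)=f_{\omega(v)}(x)$. Choose distinct vertices $a,b\in\sigma$
interchanged by $\omega$. The map $f_a-f_b$ is odd, so $D(a,b)\neq 0$
by (D2). On the other hand $\omega|_\sigma$ is a projectivity and $m$
is even, so Proposition~\ref{prop:transport} and (D1) give
\[
D(a,b)=D(b,a)=-D(a,b),
\]
a contradiction. \hfill$\square$

\begin{cor}
The implication {\rm (\ref{eq:Z})} holds for every $\Phi_d$-complex
$\Gamma$, every complex $K$ and every odd $k\geq -1$.
\end{cor}

\noindent
{\bf Proof:} Apply Theorem~\ref{thm:main} with $m=k+1$.
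\hfill$\square$

\begin{rem}{\rm
The hypothesis that $m$ is even cannot be removed from
Theorem~\ref{thm:main}. Matsushita \cite[proof of Theorem~4]{Mts}
exhibits a connected non-bipartite graph $T$, with an involution that
reverses an edge, for which
$Coind_{\mathbb{Z}_2}(Hom(T,K_3))\geq 1$. Carrying this edge to an
odd cycle, once around it and back also reverses the edge, so $T$ is
a $\Phi_1$-complex. For $m=d=1$ the implication in the theorem would
thus give $\chi(K_3)\geq 4$.}
\end{rem}

\end{document}
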